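\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=2cm]{geometry}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\nu_\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\LL}{\mathcal L}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\DegSLP}{\mathrm{DegSLP}}
\newcommand{\VP}{\mathsf{VP}}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{runningexample}{Running Example}

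\title{Limits of Small Circuits Count Points on Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Border complexity measures the cost of obtaining a polynomial as a limit of polynomials with small circuits. Whether limits can save more than a polynomial amount of work in general arithmetic circuits is a basic open question. Limits are also what distinguishes approximate polynomial satisfiability (APS) from Hilbert's Nullstellensatz.

We show that limits of small circuits compute exponential sums. For a generic monic polynomial $f$ of degree $2g+1$, the quadratic character sum $\sum_{x\in\F_p}f(x)^{(p-1)/2}$ has border complexity polynomial in $g$ and $\log p$. So does every entry of the Hasse--Witt matrix of $y^2=f(x)$. Hence border and exact complexity over prime fields are not polynomially related, unless points on hyperelliptic curves can be counted by Boolean circuits of size $\poly(g,\log p)$. The only polynomial-time algorithm known for this counting problem is quantum.

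We also prove a uniform version for arbitrary curves. One query for the trailing term of a univariate circuit yields the number of points of a curve over $\F_p$, and polynomially many queries yield all zeros of the zeta function of a curve over $\F_q$. It follows that the degree problem $\DegSLP$ over prime fields is hard for computing $p$-ranks of curves, and for point counting when $p-1$ is smooth. Our polynomials have exponential degree and the characteristic is part of the input. The results do not decide whether $\overline{\VP}=\VP$, or whether APS lies in the polynomial hierarchy.
\end{abstract}

\newpage

\section{Introduction}
\label{sec-intro}

A small arithmetic circuit can compute a polynomial
\[
\Phi(\eps,\bm X)=\eps^h\bigl(P(\bm X)+\eps\,\Psi(\eps,\bm X)\bigr)
\]
in which $h$ is exponentially large. Then $P$ is the limit of $\eps^{-h}\Phi$ as $\eps\to0$, and $P$ is said to have small \emph{border complexity}. Interpolation recovers $P$ exactly, but at exponential cost, and no polynomial bound is known in general~\cite{Bur04}. This gap separates Valiant's conjecture from its strengthening in Geometric Complexity Theory. It is also why B\"urgisser's theorem on factors of circuits is a statement about approximation.

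The gap has an algorithmic counterpart. Hilbert's Nullstellensatz ($\HN$) asks whether a polynomial map takes the value $\bm0$, and approximate polynomial satisfiability ($\APS$) asks whether $\bm0$ is a limit of its values~\cite{GSS19}. Balaji, Shirmohammadi, Tavenas and Worrell~\cite{BSTW26} recently placed $\APS$ in the counting hierarchy, building on~\cite{AGS26}. The same bound was found independently in~\cite{AHPS26,AGOS26}. Over $\Q$, the problem $\HN$ lies in $\mathsf{AM}$ under the generalised Riemann hypothesis~\cite{Koi96}. No such bound is known for $\APS$. One obstacle is that we do not know how to evaluate a limit efficiently, even when the approximating circuit is given.

\paragraph{The Power of Limits}
It is conceivable that this obstacle is illusory. Exponentially many terms should cancel only for a structural reason, and one might expect that reason to reveal the first surviving term. Limits can indeed be removed at polynomial cost from depth-three circuits of bounded top fan-in~\cite{DDS21}. The known dramatic gains from approximation occur in restricted models, such as width-two branching programs~\cite{BIZ18} and sums of two products of affine forms~\cite{Kum20}, whose exact versions are not even universal. For general circuits we know of no earlier example in which a limit solves a problem that is believed to be hard.

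This paper gives such an example. The cancellation comes from the inseparability of multiplication by $p$ on a Jacobian. The first surviving term counts the points of the curve.

\paragraph{Counting Points on Curves}
Let $C$ be a curve of genus $g$ over $\F_p$. For fixed $g$, the algorithms of Schoof~\cite{Sch85} and Pila~\cite{Pil90} compute $\#C(\F_p)$ in time polynomial in $\log p$, but the dependence on $g$ is at least exponential. The $p$-adic algorithms are polynomial in $g$, and the fastest of them take time about $\sqrt p$~\cite{BGS07,LW08,Har15}. For $g$ close to $\log p$, every known classical algorithm takes time $p^{\Omega(1)}$. Kedlaya~\cite{Ked06} gave a quantum algorithm that is polynomial in both parameters, and the problem is a recognised candidate for quantum advantage~\cite[Section~2.4]{Comp26}. Verifying the answer is in $\mathsf{AM}\cap\mathsf{coAM}$~\cite{RSV25}.

The geometry that we use is classical. The link between the Hasse--Witt matrix, the Jacobian and point counts goes back to Manin~\cite{Man61}. In genus one, the Hasse invariant is the top coefficient of the $p$-th division polynomial~\cite{Deb14}, and Doliskani~\cite{Dol18} used small circuits for division polynomials to test supersingularity. This is the closest earlier work that we know. In genus one, however, point counting is easy. Our contribution is to obtain the Hasse--Witt matrix as a limit at cost polynomial in the genus, and to draw the consequences for complexity theory.

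\subsection{Consequences}

\paragraph{Debordering.}
Suppose that exact circuit size were bounded by a polynomial in border size, uniformly over prime fields. Then point counting on hyperelliptic curves of odd degree would have Boolean circuits of size $\poly(g,\log p)$ (Corollary~\ref{cor-deborder}). If limits could be removed \emph{algorithmically} in polynomial time, even just for polynomials of degree one, then point counting on all curves over prime fields would be in randomised polynomial time (Theorem~\ref{theo-reduc}).

\paragraph{The degree of a circuit.}
The problem $\DegSLP$ asks whether the polynomial computed by a circuit has degree at most a given bound~\cite{ABKM09}. It is equivalent to bounding the order of vanishing at the origin~\cite{BDJ24}, and it is a very special case of $\APS$. It is at least as hard as identity testing, and the best upper bounds use counting oracles~\cite{KP07}. Theorem~\ref{theo-deg} gives evidence that it is harder than identity testing when the characteristic is part of the input. We also note that an algorithm for it that is oblivious to the characteristic would factor integers.

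\paragraph{What remains open.}
The two central questions in this area are whether $\overline{\VP}=\VP$, and whether $\APS$, and with it the construction of hitting sets for $\overline{\VP}$~\cite{FS18,GSS19}, can be brought into the polynomial hierarchy. We settle neither. Our upper bounds and reductions are unconditional, but the separation of border from exact complexity depends on the hardness of point counting. It concerns polynomials of exponential degree, and it says nothing about $\Q$ or about any fixed finite field.

\section{Main Results and Proof Overview}
\label{sec-overview}

\paragraph{Background.}
Arithmetic circuits are division-free, have fan-in two, and may use constants from the ground field $k$. For $P\in k[\bm X]$, let $L(P)$ be the least size of a circuit over $k$ that computes $P$. The border complexity $\underline L(P)$ is the least size of a circuit over $k(\eps)$ that computes an element of $P+\eps k[\eps,\bm X]$.

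A \emph{presentation} of $P$ is a pair $(\Phi,h)$ with $\Phi\in\eps^hP+\eps^{h+1}k[\eps,\bm X]$. Here $h$ is written in binary, and $\Phi$ is given by a circuit over $k$ in which $\eps$ is an ordinary input. This is the restrictive, finitely described notion of approximation introduced in~\cite{BDS24}. A presentation of size $s$ shows that $\underline L(P)=O(s)$. We also speak of presentations of constants.

We write $\val$ for the order in $\eps$, with $\val(0)=\infty$. The order of a tuple is the least order of an entry. We put $[g]=\{1,\ldots,g\}$ and denote the unit vectors by $\bm e_i$.

\paragraph{The Trailing Term Problem.}
An instance of $\TT$ consists of a finite field $\F_q$ and a circuit for a polynomial $\Phi\in\F_q[\eps]$. The task is to output $\val(\Phi)$ and, if $\Phi\neq0$, the coefficient of $\eps^{\val(\Phi)}$. In particular, one query evaluates any presentation of a constant.

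\paragraph{Statement of Main Results.}
For $g\geq1$ and a prime $p>2g$, let
\[
f:=X^{2g+1}+A_1X^{2g}+\cdots+A_{2g+1},
\qquad
f^{(p-1)/2}=\sum_m c_m(\bm A)X^m,
\]
where $c_m\in\F_p[\bm A]$. The matrix $(c_{rp-j})_{r,j\in[g]}$ is the Hasse--Witt matrix of $y^2=f(x)$. Put
\[
S_{g,p}(\bm A):=\sum_{x\in\F_p}f(x)^{(p-1)/2}.
\]
At a point of $\F_p^{2g+1}$, this polynomial evaluates to the sum of the Legendre symbols $\bigl(\frac{f(x)}p\bigr)$, reduced modulo $p$.

\begin{restatable}{theorem}{mainTheorem}
\label{theo-main}
Given $g\geq 1$ and a prime $p>2g$, one can compute presentations over $\F_p$ of $S_{g,p}$ and of all $c_{rp-j}$ with $r,j\in[g]$, in deterministic time $\poly(g,\log p)$. In particular, these polynomials have border complexity $\poly(g,\log p)$.
\end{restatable}

\begin{restatable}{corollary}{corDeborder}
\label{cor-deborder}
Let $T$ be a nondecreasing function such that $L(P)\leq T(\underline L(P))$ for all polynomials $P$ over all prime fields. Then for every $g\geq1$ and every prime $p>16g^2$ there is a Boolean circuit of size
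\[
T(\poly(g,\log p))\cdot\poly(g,\log p)
\]
that maps each monic squarefree $f\in\F_p[X]$ of degree $2g+1$ to the number of $\F_p$-points of $y^2=f(x)$.
\end{restatable}

Our second theorem concerns arbitrary curves. A curve $C$ over $\F_q$ is specified by an absolutely irreducible polynomial in $\F_q[X,Y]$, in dense representation, of which $C$ is the smooth projective model. Let $\chi_C\in\Z[T]$ be the characteristic polynomial of Frobenius on the Jacobian of $C$. Its roots are the reciprocals of the zeros of the zeta function of $C$.

\begin{restatable}{theorem}{theoReduc}
\label{theo-reduc}
Each of the following problems has a Las Vegas polynomial-time Turing reduction to $\TT$.
\begin{enumerate}
\item Given a curve $C$ over a prime field $\F_p$, compute $\#C(\F_p)$. One query suffices.
\item Given a curve $C$ over a finite field $\F_q$, compute the squarefree part of $\chi_C$.
\end{enumerate}
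\end{restatable}

The second item gives all zeros of the zeta function, but not their multiplicities. It gives the whole zeta function when $\chi_C$ is squarefree.

The third theorem needs only a decision oracle. An instance of $\DegSLP$ consists here of a prime $p$ and an integer $h$, both in binary, and a circuit for $\Phi\in\F_p[\eps]$. The question is whether $\deg\Phi\leq h$.

\begin{restatable}{theorem}{theoDeg}
\label{theo-deg}
With an oracle for $\DegSLP$, the $p$-rank of a curve $C$ over $\F_p$ can be computed in Las Vegas polynomial time. The number $\#C(\F_p)$ can be computed in Las Vegas time polynomial in the input length and in the largest prime factor of $p-1$.
\end{restatable}

We now outline the proofs. The details occupy Sections~\ref{sec-prelim}--\ref{sec-deg}.

\begin{runningexample}
Let $g=1$, $p=5$ and $A_1=0$. Then $c_4=2A_2$ and $S_{1,5}=-2A_2$. The fifth division polynomial of the curve is
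\[
\psi_5=5X^{12}+62A_2X^{10}+380A_3X^9+\cdots,
\]
so over $\F_5$ we have $\eps^{12}\psi_5(1/\eps)=\eps^2(2A_2+O(\eps))$. For a general $p$, the top $(p-1)/2$ coefficients of $\psi_p$ vanish modulo $p$, and the next one is $c_{p-1}$~\cite{Deb14}.
\end{runningexample}

\paragraph{A Small Circuit for the Formal Group.}
In large genus we cannot use the usual projective models of the Jacobian $J$, which have exponentially many coordinates. Algorithms for adding divisors avoid this, but they branch and divide. We therefore stay in an infinitesimal neighbourhood of the origin of $J$.

Fix points $Q_1,\ldots,Q_g$ of $C$ in general position, and put $D=\sum_iQ_i$. Every point of $J$ near the origin arises by moving each $Q_i$ a distance $t_i$ along $C$. Three such points add up to zero when their $3g$ constituents form the zero divisor of a section of $\mathcal O(3D)$. This is a system of $3g$ equations in $3g$ unknowns, and it is nonsingular at the origin. Newton iteration solves it to precision $N$ in $O(\log N)$ steps. Thus the formal group law of $J$ has small division-free circuits, to exponential precision.

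\paragraph{Multiplication by $p$.}
Move $Q_i$ by $\eps$, and multiply the resulting point of $J$ by $p$. This takes $O(\log p)$ additions. Locally, the $p$-fold point is cut out by
\[
(z-\eps)^p=z^p-\eps^p,
\]
so nothing happens below order $p$. The residue theorem shows that the coefficient of $\eps^p$ is a column of the Hasse--Witt matrix. The trace of this matrix determines $\#C(\F_p)$ modulo $p$, and for large $p$ Weil's bound then determines $\#C(\F_p)$.

\begin{runningexample}
Take $y^2=x^3+x+1$ over $\F_5$ and $Q_1=(0,1)$. In the coordinate $x$, multiplication by $5$ is $[5](\eps)=2\eps^5+O(\eps^{10})$. The curve has $9\equiv1-2\pmod5$ points.
\end{runningexample}

\paragraph{From One Curve to the Generic Curve.}
For Theorem~\ref{theo-main} the coefficients $\bm A$ are variables, and we may not divide by polynomials in them. We run the construction over $\F_p[[\bm A]]$, that is, around the cuspidal curve $y^2=x^{2g+1}$. Everything that has to be inverted is a unit there. This gives $c_{rp-j}$ up to terms of very high degree in $\bm A$. Since $c_{rp-j}$ is weighted homogeneous, a rescaling of $\bm A$ removes those terms in the limit.

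\paragraph{Recovering Frobenius by Lattice Reduction.}
The Frobenius endomorphism $\pi$ acts on a moving point by $\eps\mapsto\eps^q$. With an oracle for $\TT$, we compute the lattice of integer polynomials $P$ such that $P(\pi)$ kills this point modulo $\eps^N$. An intersection number shows that, for a suitable exponential $N$, every short vector of this lattice satisfies $P(\pi)=0$. Lattice reduction then finds the minimal polynomial of $\pi$, much as it recovers an algebraic number from an approximation~\cite{KLL88}.

\section{Conventions for Power Series and Curves}
\label{sec-prelim}

\paragraph{Power series.}
Let $k_0$ be a finite field, given by its characteristic and an irreducible polynomial. Write $\mm$ for the maximal ideal of a power series ring $k_0[[\bm X]]$. A \emph{precision-$N$ circuit} for a tuple of series is a circuit over $k_0$ whose outputs agree with the tuple modulo $\mm^N$. We call a tuple that depends on a problem instance \emph{accessible} if a precision-$N$ circuit for it can be constructed in time polynomial in the instance size and $\log N$. For Theorem~\ref{theo-main}, the instance size is $g+\log p$.

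Precision-$N$ circuits can be added and multiplied. They can also be composed, provided that the inner series have no constant term. In each case the sizes add. The following lemma is the usual Newton iteration; see~\cite{BCNSW23} for a similar use with circuits.

\begin{lemma}
\label{lem-newton}
Let $\bm E\in k_0[[\bm X,Y_1,\ldots,Y_r]]^r$ have no constant term, and suppose that $\partial\bm E/\partial\bm Y$ is invertible at the origin. Let $\bm y^*$ be the unique tuple of series in $\bm X$, without constant term, such that $\bm E(\bm X,\bm y^*)=\bm0$. If $\bm E$ is accessible, then so is $\bm y^*$.
\end{lemma}
\begin{proof}
Let $\widetilde{\bm E}$ be the polynomials computed by a precision-$N$ circuit, where $N\geq2$. After multiplying by a constant matrix, we may assume that $\partial\widetilde{\bm E}/\partial\bm Y$ is the identity at the origin. For every tuple $\bm y$ without constant term,
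\[
\widetilde{\bm E}(\bm X,\bm y)-\widetilde{\bm E}(\bm X,\bm y^*)=U\cdot(\bm y-\bm y^*)
\]
with $U$ an invertible matrix over $k_0[[\bm X]]$. Moreover $\widetilde{\bm E}(\bm X,\bm y^*)\equiv\bm0\pmod{\mm^N}$. It therefore suffices to compute some $\bm y$ with $\widetilde{\bm E}(\bm X,\bm y)\equiv\bm0\pmod{\mm^N}$.

Put $n:=\lceil\log_2N\rceil$. Starting from $\bm y=\bm0$, repeat $n$ times the step
\[
\bm y\leftarrow\bm y-\prod_{i=0}^{n-1}\bigl(I+M^{2^i}\bigr)\,\widetilde{\bm E}(\bm X,\bm y),
\qquad
M:=I-\frac{\partial\widetilde{\bm E}}{\partial\bm Y}(\bm X,\bm y).
\]
The entries of $M$ lie in $\mm$, so the product is inverse to $I-M$ modulo $\mm^N$. By Taylor's formula, a step takes the residual $\widetilde{\bm E}(\bm X,\bm y)$ from $\mm^j$ to $\mm^{\min(2j,N)}$. Each step adds one copy of the circuits for $\widetilde{\bm E}$ and its first derivatives, and $O(n)$ matrix products.
\end{proof}

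In particular, the inverse of an accessible unit is accessible.

\paragraph{Frames.}
Let $C$ be a smooth, projective, geometrically irreducible curve of genus $g\geq1$ over a field $k$. Write $\LL(E)$ for the Riemann--Roch space of a divisor $E$. A \emph{frame} on $C$ consists of distinct points $Q_1,\ldots,Q_g\in C(k)$, each with a uniformiser, such that $D:=\sum_iQ_i$ satisfies $\LL(D)=k$. By Riemann--Roch, this says that no nonzero regular differential vanishes at all the $Q_i$.

We denote each of the uniformisers by $z$. For a function $\phi$, we write $\phi|_i\in k((z))$ for its expansion at $Q_i$, and $\pp_i(\phi)$ for the sum of the terms of negative degree in that expansion. A regular differential expands at $Q_i$ as
\[
\omega=\sum_{m\geq0}b_{i,m}(\omega)z^m\,dz.
\]
The linear forms $b_{1,0},\ldots,b_{g,0}$ are a basis of the dual of the space of regular differentials.

\paragraph{Input curves.}
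Let $C$ be specified by $F\in\F_q[X,Y]$ of total degree $d$, so that $g\leq d^2/2$. Let $p$ be the characteristic.

If $p\leq16d^4$, the algorithm of Lauder and Wan~\cite{LW08} computes the zeta function of the affine curve $F=0$ in polynomial time. This differs from the zeta function of $C$ only by cyclotomic factors, so it yields $\chi_C$. Hence Theorems~\ref{theo-reduc} and~\ref{theo-deg} need no oracle in this case. They are also trivial for $g=0$. From now on, input curves satisfy
\begin{equation}
\label{eq-large}
p>16d^4\qquad\text{and}\qquad g\geq1.
\end{equation}
After a linear change of variables, $F$ is monic of degree $d$ in $Y$. Since $p>d$, its discriminant $\Delta\in\F_q[X]$ is nonzero. It has degree less than $d^2$.

We use the fact that the genus, and a basis of $\LL(E)$ for an effective divisor $E$ of polynomial degree, can be computed in Las Vegas polynomial time~\cite{Hes02,Die11}. Functions are returned in the basis $1,y,\ldots,y^{d-1}$ over $\F_q(x)$.

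\begin{lemma}
\label{lem-frame}
Given an input curve, one can compute in Las Vegas polynomial time a frame and a basis $1,\phi_1,\ldots,\phi_{2g}$ of $\LL(3D)$, such that the series $z^3\phi_j|_i\in\F_q[[z]]$ are accessible.
\end{lemma}
\begin{proof}
We choose the points $Q_i=(u_i,v_i)$ one at a time. We require that the $u_i$ are distinct, that $\Delta(u_i)\neq0$, and that $\LL(Q_1+\cdots+Q_i)=\F_q$. The uniformiser at $Q_i$ is $x-u_i$.

Suppose that $Q_1,\ldots,Q_{i-1}$ have been chosen, and fix a nonzero regular differential that vanishes at them. By Riemann--Roch, the last requirement holds whenever $Q_i$ is not one of its at most $2g-2$ zeros. Thus at most $3d^2$ values of $u_i$ have to be avoided. By Weil's bound and~\eqref{eq-large}, $C$ has at least $3q/4$ rational points. At most $d$ of them lie over each point of the projective line. So at least $3q/(4d)-1-3d^2\geq q/(2d)$ values of $u_i$ are suitable and carry a rational point. We sample $u_i$, look for a root $v_i$ of $F(u_i,Y)$, and test the requirements. This succeeds after $O(d)$ expected trials.

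The expansion $y|_i$ is accessible, by Lemma~\ref{lem-newton} applied to $F(u_i+z,v_i+Y)$. For $\phi\in\LL(3D)$, the function $(x-u_i)^3\phi$ is regular at every point over $u_i$. Since $\Delta(u_i)\neq0$, the powers $1,y,\ldots,y^{d-1}$ form an integral basis at $u_i$. The coordinates of $(x-u_i)^3\phi$ in this basis are therefore rational functions of $x$ with no pole at $u_i$, and their expansions are accessible.
\end{proof}

\section{The Hasse--Witt Matrix is a Limit}
\label{sec-limit}

In this section $k$ is any field of characteristic $p$, and $C$ is a curve over $k$ with a frame and with Jacobian $J$. We refer to~\cite{Mil86} for the basic theory of Jacobians.

Let $S$ be a power series ring over $k$, with maximal ideal $\mm_S$. For $t\in\mm_S$, let $Q_i(t)\in C(S)$ be the point that reduces to $Q_i$ and has $z=t$. For a tuple $\bm t=(t_1,\ldots,t_g)$ with entries in $\mm_S$, put
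\[
\sigma(\bm t):=\sum_{i=1}^g\,[Q_i(t_i)-Q_i]\in J(S).
\]
The cotangent map of the underlying morphism $C^g\to J$ at $(Q_1,\ldots,Q_g)$ is $\omega\mapsto(b_{i,0}(\omega))_i$, which is bijective. The morphism is therefore \'etale at that point, and $\bm t$ is a system of formal coordinates on $J$ at the origin. In these coordinates, addition and negation are given by power series over $k$,
\[
\bm s\oplus\bm t=\bm s+\bm t+\cdots,\qquad\ominus\bm t=-\bm t+\cdots,
\]
where the omitted terms have degree at least two. We write $[p]$ for multiplication by $p$ in this formal group.

We compute in the group by finding residual divisors. Fix integers $n_1,\ldots,n_g\geq0$ with sum $n$, and put $E:=\sum_i(n_i+1)Q_i$. Since $E\geq D$, the divisor $E$ is nonspecial, and $\LL(E)$ has a basis $1,\phi_1,\ldots,\phi_n$. Let $W_i(z)$ be monic of degree $n_i$, with indeterminate lower coefficients collected in a tuple $\bm\kappa$. Take further indeterminates $\bm\lambda$ and $\bm w$, and put $\psi:=\sum_j\lambda_j\phi_j$. Consider the conditions
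\begin{equation}
\label{eq-system}
z^{n_i+1}\bigl(1+\psi|_i\bigr)\equiv0\pmod{W_i(z)(z-w_i)}
\qquad(i\in[g]).
\end{equation}
Taking the coefficients of the Weierstrass remainders turns~\eqref{eq-system} into $n+g$ equations in $k[[\bm\kappa,\bm\lambda,\bm w]]$.

\begin{lemma}
\label{lem-residual}
The system~\eqref{eq-system} has the following properties.
\begin{enumerate}
\item It has no constant term, and its linear part is equivalent to
\begin{equation}
\label{eq-linear}
\pp_i(\psi)+\frac{w_i}z=\frac{W_i(z)}{z^{n_i}}-1\qquad(i\in[g]).
\end{equation}
The linear map $\Lambda$ that sends $(\bm\lambda,\bm w)$ to the $n+g$ coefficients on the left of~\eqref{eq-linear} is invertible. Hence~\eqref{eq-system} has a unique solution $(\bm\lambda,\bm w)$ in series in $\bm\kappa$ without constant term.
\item Specialise $W_i$ to $\prod_{j=1}^{n_i}(z-t_{ij})$, with $t_{ij}\in\mm_S$. Then this solution satisfies
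\[
\sigma(\bm w)=-\sum_{i,j}\,[Q_i(t_{ij})-Q_i].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Work modulo terms of degree two in $(\bm\kappa,\bm\lambda,\bm w)$. The remainder of $z^{n_i+1}$ is then $w_iz^{n_i}-z(W_i-z^{n_i})$, and the remainder of $z^{n_i+1}\psi|_i$ is $z^{n_i+1}\pp_i(\psi)$. Adding these and dividing by $z^{n_i+1}$ gives~\eqref{eq-linear}. If $(\bm\lambda,\bm w)$ lies in the kernel of $\Lambda$, then $\psi\in\LL(D)=k$. This forces $\bm\lambda=\bm0$, and then $\bm w=\bm0$. The formal implicit function theorem completes the proof of the first item.

For the second item, view $1+\psi$ as a section of $\mathcal O(E)$ on $C\times\operatorname{Spec}S$. On the closed fibre it is the section $1$, whose zero divisor is $E$. Its zero scheme $Z$ is therefore a relative effective Cartier divisor, finite over $S$. Since $S$ is complete, $Z$ is the disjoint union of $g$ local schemes, with rings $S[[z]]/(z^{n_i+1}(1+\psi|_i))$.

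By~\eqref{eq-system}, the series $z^{n_i+1}(1+\psi|_i)$ is a multiple of $W_i(z)(z-w_i)$. Both reduce to $z^{n_i+1}$ modulo $\mm_S$, so the cofactor is a unit. It follows that
\[
Z=\sum_{i,j}Q_i(t_{ij})+\sum_iQ_i(w_i).
\]
As $Z$ is linearly equivalent to $E$, the second item follows.
\end{proof}

Define the matrix $B\in k^{g\times g}$ by requiring that, for all regular differentials $\omega$,
\begin{equation}
\label{eq-B}
\sum_{l=1}^gb_{l,0}(\omega)\,B_{li}=b_{i,p-1}(\omega)\qquad(i\in[g]).
\end{equation}
This is the Hasse--Witt matrix of $C$ in the given frame. When $k=\F_p$, the Cartier operator $\mathcal C$ is linear and satisfies $b_{i,0}(\mathcal C\omega)=b_{i,p-1}(\omega)$. So $B$ is then the transpose of a matrix of $\mathcal C$.

\begin{proposition}
\label{prop-mult}
For every $i\in[g]$ we have $[p](\eps\bm e_i)\equiv\eps^pB\bm e_i\pmod{\eps^{2p}}$.
\end{proposition}
\begin{proof}
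Apply Lemma~\ref{lem-residual} over $S=k[[\eps]]$, with $W_i=(z-\eps)^p=z^p-\eps^p$ and $W_l=1$ for $l\neq i$. The second item gives $[p](\eps\bm e_i)=\ominus\bm w$. All lower coefficients of the $W_l$ are divisible by $\eps^p$. By the first item, so are $\bm\lambda$ and $\bm w$, and~\eqref{eq-linear} holds modulo $\eps^{2p}$. That is,
\[
\pp_i(\psi)\equiv-\frac{w_i}z-\frac{\eps^p}{z^p},
\qquad
\pp_l(\psi)\equiv-\frac{w_l}z\quad(l\neq i).
\]
Let $\omega$ be a regular differential. For each $j$, the residues of $\phi_j\omega$ at $Q_1,\ldots,Q_g$ sum to zero. By linearity the same holds for $\psi\omega$, so
\[
\sum_lb_{l,0}(\omega)\,w_l+\eps^p\,b_{i,p-1}(\omega)\equiv0\pmod{\eps^{2p}}.
\]
Comparison with~\eqref{eq-B} gives $\bm w\equiv-\eps^pB\bm e_i$. Finally, $\ominus\bm w\equiv-\bm w\pmod{\eps^{2p}}$.
\end{proof}

We next construct circuits for the group law. To treat single curves and the generic curve together, we allow a tuple $\bm A$ of parameters, which may be empty.

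\begin{proposition}
\label{prop-law}
Let $k$ be the fraction field of $R=k_0[[\bm A]]$, with $k_0$ finite. Suppose that $\LL(3D)$ has a basis $1,\phi_1,\ldots,\phi_{2g}$ such that
\begin{enumerate}
\item the series $z^3\phi_j|_i$ lie in $k_0[[\bm A,z]]$ and are accessible; and
\item for $n_1=\cdots=n_g=2$, the determinant of $\Lambda$ is a unit of $R$.
\end{enumerate}
Then $\oplus$ and $\ominus$ have coefficients in $R$, and they are accessible as series over $k_0$. So is $[p](\eps\bm e_i)$.
\end{proposition}
\begin{proof}
Take $W_i=(z-s_i)(z-t_i)$. Then~\eqref{eq-system} is a system of $3g$ equations in $k_0[[\bm A,\bm s,\bm t,\bm\lambda,\bm w]]$.

This system is accessible. Take a precision-$(N+2)$ circuit for $z^3\phi_j|_i$, and evaluate it modulo the cubic $(z-s_i)(z-t_i)(z-w_i)$, storing three coefficients for each gate. This multiplies the size by a constant. The coefficients of the remainder of $z^m$ are forms of degree at least $m-2$ in $s_i,t_i,w_i$, so the result has precision $N$.

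By the second hypothesis, Lemma~\ref{lem-newton} applies with $\bm X=(\bm A,\bm s,\bm t)$ and $\bm Y=(\bm\lambda,\bm w)$. Thus the system has an accessible solution in $k_0[[\bm A,\bm s,\bm t]]$. When $\bm s=\bm t=\bm0$, the zero tuple is a solution. By uniqueness, the accessible solution lies in the ideal $(\bm s,\bm t)$ of $R[[\bm s,\bm t]]$. It is therefore the solution over $k[[\bm s,\bm t]]$ described in Lemma~\ref{lem-residual}. So its $\bm w$-part is
\[
\Gamma(\bm s,\bm t)=\ominus(\bm s\oplus\bm t).
\]
Now $\ominus\bm s=\Gamma(\bm s,\bm0)$ and $\bm s\oplus\bm t=\Gamma(\Gamma(\bm s,\bm t),\bm0)$. Doubling and adding computes $[p]$ with $O(\log p)$ copies of the circuit for $\Gamma$.
\end{proof}

\section{Character Sums have Small Border Complexity}
\label{sec-generic}

\mainTheorem*
\begin{proof}
Let $R:=\F_p[[\bm A]]$, with fraction field $k$. The polynomial $f$ is separable over $k$, so $y^2=f(x)$ defines a curve $C$ of genus $g$. It has one point at infinity, where $x$ and $y$ have poles of orders $2$ and $2g+1$. The differentials $\omega_j:=x^{j-1}dx/y$, for $j\in[g]$, are a basis of its regular differentials.

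Put $u_i:=i^2\in\F_p$ for $i\in[g]$. These elements are distinct and nonzero, because $p>2g$. Let $Y_i\in\F_p[[\bm A,z]]$ be the square root of $f(u_i+z)$ with constant term $i^{2g+1}$. It is accessible by Lemma~\ref{lem-newton}. Its value $v_i$ at $z=0$ is a unit of $R$. Take $Q_i:=(u_i,v_i)$, with uniformiser $z=x-u_i$. Then
\begin{equation}
\label{eq-b0}
b_{i,0}(\omega_j)=u_i^{j-1}/v_i .
\end{equation}
This matrix is invertible, so the $Q_i$ form a frame.

\begin{claim}
\label{claim-basis}
The hypotheses of Proposition~\ref{prop-law} hold for this frame.
\end{claim}
\begin{proof}
Let $U:=\prod_l(x-u_l)$. For $i\in[g]$ and $m\in\{2,3\}$, let $V_{i,m}\in R[x]$ be the polynomial of degree less than $g+m-1$ such that
\[
V_{i,m}(u_i+z)\equiv Y_i\pmod{z^m},\qquad V_{i,m}(u_l)=v_l\quad(l\neq i).
\]
Define
\[
\phi_{i,m}:=\frac{y+V_{i,m}(x)}{U(x)\,(x-u_i)^{m-1}}.
\]
At each point $(u_l,-v_l)$, the numerator vanishes to at least the order of the denominator. At infinity the denominator has a pole of order $2(g+m-1)$, which exceeds the pole order of the numerator. So $\phi_{i,m}$ is regular outside $D$. It has at most a simple pole at $Q_l$ for $l\neq i$. At $Q_i$ it has a pole of order $m$, with leading coefficient $2v_i/U'(u_i)\in R^\times$.

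These $2g$ functions and $1$ therefore form a basis of $\LL(3D)$. Order the rows and columns of $\Lambda$ by pole order. Then $\Lambda$ is triangular, and each diagonal entry is $1$ or one of the units $2v_i/U'(u_i)$. This proves the second hypothesis.

The coefficients of $V_{i,m}$ are $\F_p$-linear combinations of the first three $z$-coefficients of the $Y_l$. Those are accessible, by evaluating a precision-$(N+2)$ circuit for $Y_l$ modulo $z^3$. Finally, $z^3\phi_{i,m}|_l$ is the product of $Y_l+V_{i,m}(u_l+z)$ with an element of $\F_p(z)$ that has no pole at $0$. This proves the first hypothesis.
\end{proof}

\begin{claim}
\label{claim-coeff}
For all $i,j\in[g]$ we have $b_{i,p-1}(\omega_j)=v_i^{-p}\sum_{r=1}^gu_i^{r-1}c_{rp-j}$.
\end{claim}
\begin{proof}
We have $x^{j-1}/y=x^{j-1}f(x)^{(p-1)/2}/y^p$, and $Y_i^p\equiv v_i^p\pmod{z^p}$. Write an exponent as $m=(r-1)p+m_0$, with $0\leq m_0<p$. Since $u_i\in\F_p$,
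\[
(u_i+z)^m\equiv u_i^{r-1}(u_i+z)^{m_0}\pmod{z^p}.
\]
The coefficient of $z^{p-1}$ here is $u_i^{r-1}$ if $m=rp-1$, and zero otherwise. The coefficient of $x^{rp-1}$ in $x^{j-1}f^{(p-1)/2}$ is $c_{rp-j}$. It vanishes for $r>g$, because then $rp-j>(2g+1)(p-1)/2$.
\end{proof}

Let $\bm\xi_i:=[p](\eps\bm e_i)$, with entries $\xi_{i,l}\in\F_p[[\bm A,\eps]]$. These series are accessible by Claim~\ref{claim-basis} and Proposition~\ref{prop-law}. Proposition~\ref{prop-mult}, equations~\eqref{eq-B} and~\eqref{eq-b0}, and Claim~\ref{claim-coeff} give
\[
v_i^p\sum_{l=1}^g\frac{u_l^{j-1}}{v_l}\,\xi_{i,l}
\equiv\eps^p\sum_{r=1}^gu_i^{r-1}c_{rp-j}\pmod{\eps^{2p}}.
\]
The left-hand side is accessible. Inverting the Vandermonde matrix $(u_i^{r-1})$ over $\F_p$, we obtain accessible series
\[
G_{r,j}(\bm A,\eps)\equiv\eps^p\,c_{rp-j}(\bm A)\pmod{\eps^{2p}}.
\]

It remains to remove the truncation error. Give $A_i$ weight $i$. Then $c_{rp-j}$ is homogeneous of weight
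\[
e:=(2g+1)(p-1)/2-(rp-j),
\]
and $0<e<Mp$ for $M:=g+1$. Put $N:=2Mp$, and let $\widetilde G$ be the polynomial computed by a precision-$N$ circuit for $G_{r,j}$. The substitution $A_i\mapsto\eps^iA_i$, $\eps\mapsto\eps^M$ maps both $(\bm A,\eps)^N$ and $(\eps^{2p})$ into $\eps^N\F_p[\bm A][[\eps]]$. Hence
\[
\widetilde G(\eps A_1,\ldots,\eps^{2g+1}A_{2g+1},\eps^M)
\equiv\eps^{Mp+e}\,c_{rp-j}(\bm A)\pmod{\eps^N}.
\]
Since $Mp+e<N$, this is a presentation of $c_{rp-j}$.

Finally, $\sum_{x\in\F_p}x^m$ is $-1$ if $m$ is a positive multiple of $p-1$, and $0$ otherwise. Thus $S_{g,p}=-\sum_{r=1}^gc_{rp-r}$. We multiply the $g$ presentations by powers of $\eps$ so that their exponents agree, and take minus their sum. Every step of the construction is deterministic.
\end{proof}

\corDeborder*
\begin{proof}
By Theorem~\ref{theo-main}, $S_{g,p}$ has a circuit over $\F_p$ of size $T(\poly(g,\log p))$. Each of its gates can be simulated by $\poly(\log p)$ Boolean gates. The curve has $p+1+\Sigma$ points, including the one at infinity, where $\Sigma=\sum_x\bigl(\frac{f(x)}p\bigr)$. The circuit computes $\Sigma$ modulo $p$. This determines $\Sigma$, since $|\Sigma|\leq2g\sqrt p<p/2$ by Weil's bound.
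\end{proof}

\section{Reducing Point Counting to TT}
\label{sec-reduc}

Fix an input curve that satisfies~\eqref{eq-large}, and compute a frame by Lemma~\ref{lem-frame}. Proposition~\ref{prop-law} applies with $\bm A$ empty; its second hypothesis holds by Lemma~\ref{lem-residual}. So $\oplus$ and $\ominus$ are accessible. By Proposition~\ref{prop-mult}, a precision-$(p+1)$ circuit for $[p](\eps\bm e_i)$ gives presentations of the entries of the $i$-th column of $B$, all with exponent $h=p$.

\theoReduc*
\begin{proof}
For the first item, we add the presentations of the diagonal entries of $B$ and evaluate the sum with one query. This gives $\tr B$. Manin's congruence~\cite{Man61} states that
\begin{equation}
\label{eq-manin}
\#C(\F_p)\equiv1-\tr B\pmod p.
\end{equation}
By Weil's bound and~\eqref{eq-large}, we have $|\#C(\F_p)-p-1|\leq2g\sqrt p<p/2$. So~\eqref{eq-manin} determines $\#C(\F_p)$.

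We turn to the second item. Let $\pi$ be the $q$-power Frobenius endomorphism of $J$, and let $\iota:C\to J$ be the map $Q\mapsto[Q-Q_1]$. Let $G$ be the group of $g$-tuples over $\eps\F_q[[\eps]]$ under $\oplus$. Define a homomorphism $\rho:\Z[T]\to G$ by
\[
\sigma(\rho(P))=P(\pi)\,\iota(Q_1(\eps)).
\]
Since $\iota$ and $z$ are defined over $\F_q$, we have $\rho(T^j)=\eps^{q^j}\bm e_1$. By doubling and adding, we can construct a precision-$N$ circuit for $\rho(P)$ in time polynomial in the input length, the length of $P$, and $\log N$.

\begin{claim}
\label{claim-gap}
If $\deg P\leq2g$ and $P(\pi)\neq0$, then $\val(\rho(P))\leq3g\,q^{2g}\,\|P\|_1^2$.
\end{claim}
\begin{proof}
Let $\Theta$ be a theta divisor on $J$. For an endomorphism $\alpha$ of $J$, put $\delta(\alpha):=\deg(\alpha\iota)^*\mathcal O(\Theta)$. By the theorem of the cube~\cite[Section~6]{Mum70}, $\delta$ is a polynomial function of degree at most two. It vanishes at $0$. It is even, because $\Theta$ is algebraically equivalent to its image under negation. It is nonnegative, because $\Theta$ is ample. So $\delta$ is a positive semidefinite quadratic form.

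We have $\delta(1)=g$. Also $\pi^j\iota$ is the composite of $\iota$ with the $j$-th power of the Frobenius map of $C$, which has degree $q^j$. Hence $\delta(\pi^j)=gq^j$. The triangle inequality for $\sqrt\delta$ now gives
\[
\delta(P(\pi))\leq g\,q^{2g}\,\|P\|_1^2.
\]

Put $\alpha:=P(\pi)$. The curve $\iota(C)$ contains the origin and generates $J$, so $\alpha\iota$ is not constant. The divisor $3\Theta$ is very ample~\cite[Section~17]{Mum70}. Over $\overline{\F}_q$, choose a section of $\mathcal O(3\Theta)$ that vanishes at the origin but not on all of $\alpha\iota(C)$. Its pullback to $C$ has $3\delta(\alpha)$ zeros, counted with multiplicity. In the coordinates $\bm t$, the section is a power series without constant term. The pullback therefore vanishes at $Q_1$ to order at least $\val(\rho(P))$.
\end{proof}

\begin{claim}
\label{claim-sift}
Given $n\leq2g$, and $N$ in binary, one can compute a basis of the lattice
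\[
\mathcal R_{n,N}:=\{P\in\Z[T]:\deg P\leq n,\ \val(\rho(P))\geq N\}
\]
in polynomial time with an oracle for $\TT$.
\end{claim}
\begin{proof}
For $e\geq1$, let $G_e$ be the subgroup of $G$ formed by the tuples of order at least $e$. On $G_e$ we have $\bm s\oplus\bm t\equiv\bm s+\bm t\pmod{\eps^{2e}}$. So the coefficient of $\eps^e$ defines a homomorphism $G_e\to\F_q^g$ with kernel $G_{e+1}$, and $[p]$ maps $G_e$ into $G_{2e}$. Consequently $\mathcal R_{n,N}\supseteq p^\ell\Z^{n+1}$, where $\ell:=\lceil\log_2N\rceil$.

We maintain a lattice $\mathcal R\supseteq\mathcal R_{n,N}$, starting from $\Z^{n+1}$. Its basis is kept in Hermite normal form, so the entries are at most $p^\ell$. In each round we build precision-$N$ circuits for the images of the basis vectors under $\rho$, and query the oracle on every coordinate. Let $e$ be the least order returned.

If $e\geq N$, then $\mathcal R=\mathcal R_{n,N}$ and we stop. Otherwise $\rho(\mathcal R)\subseteq G_e$, and the answers give the matrix of the induced homomorphism $\mathcal R\to\F_q^g$. This homomorphism is nonzero and vanishes on $\mathcal R_{n,N}$. We replace $\mathcal R$ by its kernel, found by linear algebra over $\F_p$. Each replacement multiplies the index of $\mathcal R$ by at least $p$, so there are at most $(n+1)\ell$ replacements.
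\end{proof}

Let $\mu\in\Z[T]$ be the minimal polynomial of $\pi$. It is monic, it divides $\chi_C$, and it has the same roots as $\chi_C$. These roots have absolute value $\sqrt q$, so $\|\mu\|_2\leq(1+\sqrt q)^{2g}\leq(2q)^{2g}$. Put
\[
H:=2^g(2q)^{2g},\qquad N:=3g(2g+1)\,q^{2g}H^2+1.
\]
Then $\log N=O(g\log q)$. We have $\|P\|_1^2\leq(2g+1)\|P\|_2^2$ whenever $\deg P\leq 2g$. So by Claim~\ref{claim-gap}, every $P\in\mathcal R_{n,N}$ with $\|P\|_2\leq H$ satisfies $P(\pi)=0$.

For $n=1,\ldots,2g$ we compute $\mathcal R_{n,N}$ by Claim~\ref{claim-sift}. The LLL algorithm~\cite{LLL82} then finds a nonzero $P_n\in\mathcal R_{n,N}$ that is at most $2^{n/2}\leq2^g$ times as long as a shortest nonzero vector. If $n<\deg\mu$, then $P_n(\pi)\neq0$, so $\|P_n\|_2>H$. If $n=\deg\mu$, then $\mu\in\mathcal R_{n,N}$, so $\|P_n\|_2\leq H$ and $P_n$ is an integer multiple of $\mu$. Thus the first $P_n$ of length at most $H$ yields $\mu$. We output its squarefree part.
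\end{proof}

\begin{runningexample}
For $y^2=x^3+x+1$ over $\F_5$, we have $\rho(5)=2\eps^5+\cdots$ and $\rho(T)=\eps^5$. These trailing terms cancel in $\rho(3T+5)=-\eps^{25}+\cdots$. The new trailing term cancels against $\rho(T^2)=\eps^{25}$, and we arrive at $\mu=T^2+3T+5$.
\end{runningexample}

\section{Relating TT to DegSLP and APS}
\label{sec-deg}

An oracle for $\DegSLP$ does not report the value of a limit. It does let us compute with presented constants and test them for equality.

\begin{lemma}
\label{lem-blackbox}
Given presentations of constants $a_1,\ldots,a_r\in\F_p$ and a circuit for $P\in\F_p[X_1,\ldots,X_r]$, one can decide whether $P(a_1,\ldots,a_r)=0$ in polynomial time with one query to $\DegSLP$.
\end{lemma}
\begin{proof}
Regard a pair $(\Phi,h)$ as the Laurent polynomial $\eps^{-h}\Phi$. The sum and product of two pairs are
\[
(\eps^{h'}\Phi+\eps^h\Phi',\,h+h')\qquad\text{and}\qquad(\Phi\Phi',\,h+h').
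\]
We apply these rules gate by gate. The largest exponent at most doubles at each gate, so we obtain in polynomial time a presentation $(\Phi,h)$ of $P(a_1,\ldots,a_r)$. This constant is zero exactly when $\val(\Phi)>h$.

Now apply the same rules to the circuit for $\Phi$, with its input replaced by the pair $(1,1)$. This gives a circuit for $\eps^m\Phi(1/\eps)$, where $m$ is known and may be taken larger than $h$. The degree of this polynomial is $m-\val(\Phi)$. We ask whether it is at most $m-h-1$.
\end{proof}

\theoDeg*
\begin{proof}
We may assume~\eqref{eq-large}. Compute presentations of the entries of $B$, as in Section~\ref{sec-reduc}. The $p$-rank of $C$ is the stable rank of the Cartier operator, which equals the degree of $\det(I-TB)$. The coefficients of this determinant have division-free circuits of polynomial size in the entries of $B$. Lemma~\ref{lem-blackbox} tells us which of them vanish.

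To count points, it suffices by~\eqref{eq-manin} to find $a:=\tr B$. We follow den Boer~\cite{dB88}. Let $\ell$ be the largest prime factor of $p-1$. We factor $p-1$ by trial division and find a generator $\zeta$ of $\F_p^\times$ by sampling. We then test whether $a=0$. If not, the Pohlig--Hellman algorithm~\cite{PH78} computes $\log_\zeta a$. It accesses $a$ only through $O(\ell\log p)$ tests of the form $a^m=\zeta^{m'}$, with $0\leq m,m'<p$. Each test is an instance of Lemma~\ref{lem-blackbox}.
\end{proof}

For $\APS$ we obtain the individual entries of the Hasse--Witt matrix, for every $p$. Recall that polynomials over $\F_p$ form a positive instance of $\APS$ if their values at some point over $\overline{\F_p(\eps)}$ all have positive valuation~\cite{GSS19,BSTW26}.

\begin{proposition}
\label{prop-aps}
The following problem is polynomial-time many-one reducible to $\APS$ for three polynomials in two variables, given by circuits. The input consists of a prime $p>2g$, a point $\bm a\in\F_p^{2g+1}$, indices $r,j\in[g]$ and $b\in\F_p$. The question is whether $c_{rp-j}(\bm a)=b$.
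\end{proposition}
\begin{proof}
Put $c:=c_{rp-j}(\bm a)$. Substituting $\bm a$ in Theorem~\ref{theo-main} gives a circuit for a polynomial $\Phi(X)=X^h(c+X\Psi(X))$. Consider the instance
\[
X,\qquad XY-1,\qquad Y^h\Phi(X)-b.
\]
The first two polynomials have positive valuation at $(\eps,\eps^{-1})$. At any point $(x,y)$ with this property, $y^h\Phi(x)=(xy)^h(c+x\Psi(x))$ has residue $c$. So the instance is positive exactly when $c=b$.
\end{proof}

For example, let $p>3$ with $p\equiv3\pmod4$, and take $f=X^5+X^3$. Then $c_{2p-1}$ is the residue of $\binom{(p-1)/2}{(p+1)/4}$ modulo $p$. We know of no way to compute this residue within the polynomial hierarchy. A proof that $\APS$ over prime fields lies in that hierarchy would provide one.

We close with a simple observation that rests on a more familiar assumption. An algorithm is \emph{field-oblivious} if it accesses the ground field only through the constants $0$ and $1$, the field operations, and zero tests. In particular, it is not told the characteristic. The proof uses the polynomial of the Agrawal--Biswas primality test~\cite{AB03}.

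\begin{proposition}
Suppose that a deterministic polynomial-time field-oblivious algorithm decides, over every prime field, whether $\val(\Phi)>h$. Here $\Phi$ is given by a circuit with constants $0,\pm1$, and $h$ is given in binary. Then integers can be factored in polynomial time.
\end{proposition}
\begin{proof}
It suffices to split an integer $n$ that has two distinct prime factors. Put $\Phi:=(1+\eps)^n-1$. If $n=p^em$ with $p\nmid m$, then over $\F_p$ we have $\Phi=(1+\eps^{p^e})^m-1$, so $\val(\Phi)=p^e$. Combined with binary search, the algorithm computes this order.

Run this procedure over $\Z/n\Z$. Before each zero test or division, compute the gcd of $n$ with the element to be tested or inverted. If no proper divisor of $n$ appears, the run reduces to a valid run over $\F_p$ for every prime $p\mid n$. Its output would then be a positive power of each of these primes, which is impossible.
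\end{proof}

\end{document}
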